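\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\df}{\operatorname{def}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Twins in graphs: bounded defect and a new obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two disjoint vertex sets of a graph are twins if they contain equally many vertices and span equally many edges. We study how many vertices a largest pair of twins leaves out. For graphs with no $K_{s,s}$ we bound this number in terms of $s$ alone; in particular, it is bounded for planar graphs. We also construct bipartite graphs on $n$ vertices for which it is at least $(0.72-o(1))\lg\lg n\cdot\lg\lg\lg n$, so the $\lg\lg n$ bound of Caro and Yuster is not tight. Consequently, the number is bounded on a subgraph-closed class exactly when the class omits some bipartite graph.
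\end{abstract}

\maketitle

\section{Introduction}

Theorems on twins assert that a large combinatorial object has two disjoint parts that prescribed statistics cannot tell apart; see the survey~\cite{A}. For induced subgraphs this line of questions is due to Caro and Yuster~\cite{CY}. If the statistic is an integer graph parameter that drops by $0$ or $1$ whenever a vertex is deleted, then every $n$-vertex graph has two such parts of order $\lfloor n/2\rfloor-1$, by a recent result of Cookson, de Raaij, Dupr\'e la Tour and Shah~\cite{CRDS}. The number of edges behaves differently.

Two disjoint vertex sets of a graph $G$ are \emph{twins} if they contain equally many vertices and span equally many edges. They are \emph{perfect} if they cover $V(G)$. Write $t(G)$ for the maximum size of a set in a pair of twins, and $t(n)$ for the minimum of $t(G)$ over graphs of order $n$. Throughout, $\lg$ is the binary logarithm. In the next theorem the upper bound is from~\cite{CY} and the lower bound from~\cite{BKNS}.

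\begin{theorem}[Caro and Yuster; Bollob\'as, Kittipassorn, Narayanan and Scott]\label{thm:known}
For some $c>0$ and all large $n$, we have $n/2-o(n)\le t(n)\le n/2-c\lg\lg n$.
\end{theorem}

Ben-Eliezer and Krivelevich~\cite{BK} showed that a random graph typically has $t(G)=\lfloor n/2\rfloor$. For sparse graphs there is an explicit estimate.

\begin{theorem}[Axenovich, Martin and Ueckerdt~\cite{AMU}]\label{thm:AMU}
A graph $G$ with $n$ vertices and $e$ edges satisfies $t(G)\ge n/2-10\sqrt e\,\lg n$. A forest satisfies $t(G)\ge\lceil n/2\rceil-1$.
\end{theorem}

Our contributions are these.
\begin{itemize}
\item Theorem~\ref{thm:sparse} replaces the error term of Theorem~\ref{thm:AMU} by a constant for graphs without a fixed complete bipartite subgraph.
\item Theorem~\ref{thm:construction} improves the order of the error term in the upper bound of Theorem~\ref{thm:known}.
\item Corollary~\ref{cor:classes} determines the subgraph-closed classes with bounded error, and Theorem~\ref{thm:rank} determines the order of the error in terms of the rank.
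\end{itemize}

We write $e(A)$ for the number of edges spanned by $A$, and $\disc(A,B)=|e(A)-e(B)|$. The \emph{defect} of $G$ is $\df(G)=|V(G)|-2t(G)$. It is the least number of vertices whose removal leaves a graph with perfect twins. A graph is \emph{$k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$.

\begin{theorem}\label{thm:sparse}
There is an absolute constant $c$ such that the following hold for every graph $G$ on $n$ vertices.
\begin{enumerate}[label=\arabic*)]
\item If $G$ has no subgraph $K_{s,s}$, then $t(G)\ge n/2-2^{cs^2}$.
\item If $G$ is $k$-degenerate, $k\ge2$, then $t(G)\ge n/2-ck^2\lg k$.
\item If $G$ has $e\ge2$ edges, then $t(G)\ge n/2-c\sqrt{e\lg e}$.
\end{enumerate}
\end{theorem}

The point is that the errors in 1) and 2) do not depend on $n$; part 3) is a by-product of the proof. For example, planar graphs have twins of size $n/2-O(1)$. For these graphs an error $O(\lg n)$ is stated in~\cite{AMU}, while substituting $e\le3n$ in Theorem~\ref{thm:AMU} gives $O(\sqrt n\lg n)$. The same bound $n/2-O(1)$ holds in every proper minor-closed class, and also for $C_4$-free graphs, which can have $\Omega(n^{3/2})$ edges.

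\begin{theorem}\label{thm:construction}
Let $\varphi=(1+\sqrt5)/2$ and $L=\lg\lg n$. For every large $n$ there is a bipartite graph on $n$ vertices in which any two disjoint sets $A,B$ with $|A|=|B|$ and $\disc(A,B)\le2^{L^2}$ leave out at least
$$\frac{L\lg L}{2\lg\varphi}-O(L)$$
vertices. In particular, $t(n)\le n/2-0.36\,\lg\lg n\cdot\lg\lg\lg n$ for all large $n$.
\end{theorem}

The permitted discrepancy exceeds every fixed power of $\lg n$. So the obstruction also applies to the approximate twins of~\cite{AMU}, which have discrepancy at most $2\lg^2n$ and leave out at most $2\lg n$ vertices.

\begin{corollary}\label{cor:classes}
The defect is bounded on a subgraph-closed class of graphs if and only if some bipartite graph is missing from the class. In particular, it is bounded on the graphs with no subgraph $F$ if and only if $F$ is bipartite.
\end{corollary}

Indeed, if a bipartite graph on $s$ vertices is missing, then no member contains $K_{s,s}$ and Theorem~\ref{thm:sparse} applies. Otherwise the class contains the graphs of Theorem~\ref{thm:construction}.

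\begin{theorem}\label{thm:rank}
The largest defect of a graph whose adjacency matrix has real rank at most $r$ lies between $(1/4-o(1))\,r\lg r$ and $(1+o(1))\,r\lg r$.
\end{theorem}

The graphs of Theorem~\ref{thm:construction} have rank $O(\lg\lg n)$, so they are optimal up to a constant factor among graphs of such rank. We suspect that $n/2-t(n)$ has order $\lg\lg n\cdot\lg\lg\lg n$, but we do not prove the matching lower bound on $t(n)$. Nor do we find the true dependence on $s$ and $k$ in Theorem~\ref{thm:sparse}.

Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:sparse}, \ref{thm:construction} and~\ref{thm:rank} are proved in Sections~\ref{sec:sparse}, \ref{sec:construction} and~\ref{sec:rank}, respectively.

\section{Preliminary and known results}\label{sec:prelim}

Let $N(v)$ be the neighborhood of $v$. For disjoint sets $A,B$ and a vertex set $X$, put $\sigma(X)=|X\cap A|-|X\cap B|$. Counting the contribution of each edge gives
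\begin{equation}\label{eq:basic}
2\bigl(e(A)-e(B)\bigr)=\sum_{v\in A\cup B}\sigma(N(v)).
\end{equation}
If $A\cup B$ is the whole vertex set, the right side is the degree sum of $A$ minus that of $B$. We also use repeatedly that $\df(H)\le|X|+\df(H-X)$.

The \emph{gap} of a pair of vertices is the absolute difference of their degrees, and a \emph{unit pair} is a pair with gap $1$. A third vertex \emph{separates} a pair if it is adjacent to exactly one of its members. Two vertices are \emph{clones} if no vertex separates them. Clones have gap $0$ in every induced subgraph containing both.

Balancing by pairs with controlled gaps, and creating unit pairs by deleting vertices, are ideas from~\cite{BKNS}. Our first lemma is a variant of the gadget lemma proved there; see also~\cite{AMU}.

\begin{lemma}\label{lem:balance}
Let $\delta\ge1$ and $\Gamma\ge0$. Suppose that $V(H)$ is partitioned into pairs that form three families: $\cP_1$ consists of at least $\delta-1$ unit pairs; the gaps in $\cP_2$ are at most $\delta$ and have sum at least $\Gamma-\delta$; and the gaps in $\cP_3$ are at most $\Gamma$. Then $H$ has perfect twins.
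\end{lemma}

\begin{proof}
Go through $\cP_3$, $\cP_2$, $\cP_1$ in this order. Split each pair between $A$ and $B$, giving the vertex of larger degree to the side whose current degree sum is smaller, with ties broken arbitrarily. A pair with gap $g$ changes the absolute difference $x$ of the two sums to $|x-g|=\max\{x-g,g-x\}$. Hence $x\le\Gamma$ after $\cP_3$, $x\le\delta$ after $\cP_2$, and $x\le1$ after $\cP_1$. The sum of all degrees is even, so $x=0$ at the end. Now apply~\eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $1\le\delta\le\Delta$ be integers. Let $H$ have at least $8\Delta$ vertices, maximum degree at most $\Delta$, and $2\delta$ disjoint unit pairs. Suppose that $\delta=\Delta$, or that $H$ has a second family of $5\Delta$ disjoint pairs with gaps in $[1,\delta]$, possibly meeting the unit pairs. Then $\df(H)\le1$.
\end{lemma}

\begin{proof}
Say that a vertex \emph{touches} a pair if it belongs to the pair or has a neighbor in it. Each pair is touched by at most $2\Delta+2\le4\Delta$ vertices, so some vertex $v$ touches at most $\delta$ of the $2\delta$ unit pairs. Let $\cP_1$ consist of $\delta$ of them not touched by $v$.

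If $\delta=\Delta$, let $\cP_2=\emptyset$. Otherwise, at most $2\Delta$ pairs of the second family are touched by $v$, and at most $2\Delta$ meet a pair of $\cP_1$. Let $\cP_2$ consist of the others, of which there are at least $\Delta$. Delete $v$ if $H$ has odd order, pair the remaining vertices arbitrarily, and apply Lemma~\ref{lem:balance} with $\Gamma=\Delta$.
\end{proof}

\begin{lemma}\label{lem:unit}
For every integer $q\ge2$ and every graph $H$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is a set $X$ with $|X|\le q$ such that $H-X$ has $q$ disjoint unit pairs.
\item There is a set $T$ with $|T|\le400q\lceil\lg q\rceil$ such that any two vertices outside $T$ with equal degree in $H$ are clones.
\end{enumerate}
In case (b), if $r$ distinct degrees occur outside $T$, then $\df(H)\le|T|+r$.
\end{lemma}

\begin{proof}
Put $\mu=200q\lceil\lg q\rceil$ and take a maximal family of disjoint pairs that have gap $0$ and are not clones. If it has fewer than $\mu$ members, its union $T$ satisfies (b). Deleting $T$, and one vertex of each degree that occurs an odd number of times outside $T$, leaves a union of pairs of clones. This proves the last assertion.

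Otherwise keep $\mu$ of the pairs, choose a separating vertex for each, and let $S$ be the set of chosen vertices. For some $i\ge0$, at least $\mu/(1+\lg\mu)\ge16q$ of the pairs are separated by at least $2^i$ and fewer than $2^{i+1}$ vertices of $S$. Form $X_0\subseteq S$ by including each vertex independently with probability $2^{-i-2}$. One of these pairs has exactly one separating vertex in $X_0$ with probability at least $\frac14\cdot\frac12$. Independently of this, it is disjoint from $X_0$ with probability at least $(3/4)^2>1/2$. So for some $X_0$ there are $q$ pairs with both properties. Their separating vertices in $X_0$ form a set $X$ as in (a).
\end{proof}

\begin{lemma}\label{lem:bounded}
If $H$ has maximum degree at most $\Delta$, where $\Delta\ge2$ is an integer, then $\df(H)=O(\Delta\lg\Delta)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:unit} with $q=2\Delta$. In case (b) we have $r\le\Delta+1$. In case (a), either $H-X$ has fewer than $8\Delta$ vertices, or Lemma~\ref{lem:finish} applies to it with $\delta=\Delta$.
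\end{proof}

For $0<\epsilon\le1$, call a graph \emph{$(a,\epsilon)$-thin} if, for every set $C$ of at least $a$ vertices, fewer than $a$ vertices have $\epsilon|C|$ or more neighbors in $C$. Induced subgraphs inherit this property. The first part of the next lemma is the double count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lemma}\label{lem:thin}
Let $a$ be an integer. A graph with no $K_{s,s}$ is $(a,\epsilon)$-thin if $a\ge s(2/\epsilon)^s$. A $k$-degenerate graph, $k\ge1$, is $(a,\epsilon)$-thin if $a\ge4k/\epsilon$.
\end{lemma}

\begin{proof}
Let $|C|\ge a$. In the first case $\epsilon|C|\ge2s$, so a vertex with at least $\epsilon|C|$ neighbors in $C$ is a common neighbor of at least $(\epsilon/2)^s\binom{|C|}{s}$ of the $s$-subsets of $C$. Each $s$-set has at most $s-1$ common neighbors, so there are fewer than $a$ such vertices. In the second case, $a$ such vertices together with $C$ would give a subgraph with at most $2|C|$ vertices and at least $a\epsilon|C|/2\ge2k|C|$ edges. This is impossible in a $k$-degenerate graph.
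\end{proof}

The last tool comes from coin weighing. Identify each positive integer with the set of positions of the ones in its binary expansion. Then $[p]=\{1,\dots,p\}$ is a family of nonempty sets that is closed under taking nonempty subsets, and $Q\subseteq R$ implies $Q\le R$. For $R\in[p]$ and $1\le h\le|R|$, let $R_h$ consist of the $h$ smallest elements of $R$. Define $b_{R,h}\colon[p]\to\{0,1\}$ by
$$b_{R,h}(S)=1\quad\Longleftrightarrow\quad R\setminus R_h\subseteq S\ \text{ and }\ |S\cap R_h|\text{ is odd}.$$
Put $b_R=b_{R,|R|}$ and note that $b_R(S)=b_S(R)$. These functions, and the argument for part (a) below, are a version of the detecting matrices of Lindstr\"om~\cite{L} and of Cantor and Mills~\cite{CM}. We need one coefficient for each $R$ to be an arbitrary integer, so we include the proof.

\begin{lemma}\label{lem:coins}
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\sum_R x_Rb_R+\sum_R\sum_{h<|R|}\epsilon_{R,h}b_{R,h}=0$, where $x_R\in\mathbb Z$ and $\epsilon_{R,h}\in\{0,\pm1\}$. Then all coefficients are zero.
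\item For $j\in[p]$, the restrictions of $b_1,\dots,b_j$ to $[j]$ form a basis of $\mathbb R^{[j]}$. So do the restrictions of $b_1,\dots,b_{j-1}$ together with the all-one function.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_Q(S)$ be $1$ if $Q\subseteq S$ and $0$ otherwise. On $[j]$, the functions $\chi_1,\dots,\chi_j$ form a triangular matrix with unit diagonal, hence a basis. Expanding $(-1)^{|S\cap R_h|}=\prod_{i\in R_h}(1-2\chi_{\{i\}}(S))$ gives
$$b_{R,h}=\sum_{\emptyset\ne Q\subseteq R_h}(-2)^{|Q|-1}\chi_{Q\cup(R\setminus R_h)}.$$
Thus $b_{R,h}$ is $(-2)^{h-1}\chi_R$ plus a combination of functions $\chi_Q$ with $1\le Q<R$.

For (a), suppose that some coefficient is nonzero and take the largest $R$ for which this happens. The coefficient of $\chi_R$ gives
$$x_R(-2)^{|R|-1}+\sum_{h<|R|}\epsilon_{R,h}(-2)^{h-1}=0.$$
If $h$ is least with $\epsilon_{R,h}\ne0$, this equation fails modulo $2^h$. So all $\epsilon_{R,h}$ vanish, and then so does $x_R$, a contradiction.

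For (b), the functions $b_1,\dots,b_i$ have the same span as $\chi_1,\dots,\chi_i$ for every $i$. Moreover, on $[j]$ the all-one function equals $\sum_{Q\in[j]}(-1)^{|Q|-1}\chi_Q$, in which $\chi_j$ has a nonzero coefficient.
\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

For part 3), delete the at most $2e/\Delta$ vertices of degree greater than $\Delta=\lceil\sqrt{e/\lg e}\,\rceil+1$ and apply Lemma~\ref{lem:bounded}.

For the other parts, fix integers $a,M\ge2$, and call a graph \emph{thin} if it is both $(a,1/2)$-thin and $(M,1/(2400a))$-thin. We shall show that every thin graph $G$ satisfies
\begin{equation}\label{eq:thin}
\df(G)=O(a^2+M\lg M).
\end{equation}
By Lemma~\ref{lem:thin}, part 1) then follows with $a=s4^s$ and $M=s(4800a)^s$, and part 2) with $a=8k$ and $M=9600ak$.

The plan is to remove a bounded number of vertices of largest degree, so that each further deletion changes few degrees. If what remains is almost regular, we put two of the removed vertices back and balance them using their own neighbors. Otherwise many pairs have nonzero gaps, and it suffices to create enough unit pairs. The next two lemmas deal with this last task.

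\begin{lemma}\label{lem:fewdegrees}
If $H$ is thin and $T$ is as in Lemma~\ref{lem:unit}(b), then $\df(H)\le2|T|+3a^2+2M$.
\end{lemma}

\begin{proof}
Divide the vertices outside $T$ into classes according to their degree in $H$. Call a class large if it has at least $a$ vertices, and small otherwise. A class $C$ consists of clones, so a vertex with a neighbor in $C$ has at least $|C|-1$ neighbors there. Hence fewer than $a$ vertices have a neighbor in any given large class. In particular, the vertices of a large class have degree less than $a$. So there are at most $a$ large classes, and fewer than $a^2$ vertices have a neighbor in one of them.

Let $r$ be the number of small classes, and let $W$ be their union together with $T$. Suppose that $r\ge\max\{|T|,M\}$, so that $M\le|W|\le2ar$. Choose one vertex from each small class. The chosen vertices have distinct degrees, so at least $r/2$ of them have degree at least $\lfloor r/2\rfloor\ge|W|/(8a)$. All but at most $a^2$ of these have all their neighbors in $W$. Thinness gives $r/2-a^2<M$. Thus $r\le|T|+2a^2+2M$ in any case, and the last assertion of Lemma~\ref{lem:unit} completes the proof.
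\end{proof}

\begin{lemma}\label{lem:step}
Let $H$ be thin with maximum degree at most $\Delta$, where $\Delta\ge1$, and let $\delta\ge4a$ be an integer. Suppose that at least $72a\Delta$ vertices have degree at least $\delta$, and that $H$ has $u<2\delta$ disjoint unit pairs. Then there is a vertex $z$ such that $H-z$ has at least $\min\{2\delta,u+\delta/4\}$ disjoint unit pairs.
\end{lemma}

\begin{proof}
Let $U$ be the union of the given pairs, so $|U|<4\delta\le4\Delta$. Divide the vertices outside $U$ into at most $\Delta+1\le2\Delta$ classes according to their degree, and again call a class large if it has at least $a$ vertices. Let $S$ be the set of vertices in no large class. Then $U\subseteq S$ and $|S|\le6a\Delta$.

Say that a vertex \emph{dominates} a large class $C$ if it has at least $|C|/2$ neighbors in $C$. Each large class is dominated by fewer than $a$ vertices. Let $f(z)$ be the number of neighbors of $z$ in the large classes that $z$ does not dominate. Inside each such class, the neighbors of $z$ can be matched with non-neighbors other than $z$. So $H-z$ has $f(z)$ disjoint unit pairs avoiding $U$.

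Let $Y$ be the set of vertices that have degree at least $\delta$, lie outside $S$, dominate no class, and have fewer than $\delta/4$ neighbors in $U$. The last condition excludes at most $|U|\Delta/(\delta/4)\le16\Delta$ vertices. Therefore
$$|Y|\ge72a\Delta-6a\Delta-2a\Delta-16\Delta\ge48a\Delta.$$
If some $y\in Y$ has at least $\delta/2$ neighbors outside $S$, then $f(y)\ge\delta/2$. Deleting $y$ affects fewer than $\delta/4$ of the given pairs, so we may take $z=y$.

Otherwise every $y\in Y$ has more than $\delta/2$ neighbors in $S$, and fewer than $a\le\delta/4$ of them dominate the class of $y$. Hence $\sum_{z\in S}f(z)\ge|Y|\delta/4\ge12a\Delta\delta$, and some $z\in S$ has $f(z)\ge2\delta$.
\end{proof}

We now prove~\eqref{eq:thin}. We may assume that $G$ has $n>3M+1$ vertices. Let $Z$ consist of $3M$ or $3M+1$ vertices of largest degree, with $n-|Z|$ even. Let $\Delta$ be the least degree in $G$ of a vertex of $Z$, and put $H=G-Z$. Every vertex of $H$ has degree at most $\Delta$ in $G$. If $\Delta<32M$, then~\eqref{eq:thin} follows from Lemma~\ref{lem:bounded} applied to $H$. So assume that $\Delta\ge32M$, and note that $|Z|\le\Delta/8$.

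\medskip\noindent
\textbf{Case 1.} \emph{All but at most $300a\Delta$ vertices of $H$ have the same degree in $H$.}

Let $C$ be the set of vertices of this degree, and let $S=V(H)\setminus C$. If some vertex has at least $\Delta/8$ neighbors in $S$, then $|S|\ge M$. Since $\Delta/8\ge|S|/(2400a)$, there are fewer than $M$ such vertices. So more than $2M$ vertices of $Z$ have fewer than $\Delta/8$ neighbors in $S$, and each of them has at least $3\Delta/4\ge M$ neighbors in $C$. By thinness, more than $M$ of these vertices also have fewer than $|C|/4$ neighbors in $C$. By thinness once more, the latter vertices do not all have the same neighborhood in $C$. Choose two of them, $z_1$ and $z_2$, whose neighborhoods in $C$ differ.

Let $H'$ be the subgraph of $G$ induced by $V(H)\cup\{z_1,z_2\}$; it has even order. Let $k_i\ge3\Delta/4$ be the number of neighbors of $z_i$ in $C$, and put $\Gamma=k_1+k_2$. Fewer than half of the vertices of $C$ are adjacent to $z_1$ or $z_2$. Match them with vertices of $C$ adjacent to neither. In $H'$ these pairs have gaps $1$ or $2$, the gaps have sum $\Gamma$, and at least one gap equals $1$. Let $\cP_1$ consist of one such unit pair, and let $\cP_2$ consist of the other matched pairs.

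Let $\cP_3$ consist of $\{z_1,z_2\}$ and an arbitrary pairing of the remaining vertices. The gap of $\{z_1,z_2\}$ is at most $|k_1-k_2|+\Delta/8\le\Gamma$, and the other gaps are at most $\Delta\le\Gamma$. Lemma~\ref{lem:balance} with $\delta=2$ shows that $H'$ has perfect twins. Hence $\df(G)\le|Z|-2$.

\medskip\noindent
\textbf{Case 2.} \emph{For each degree, more than $300a\Delta$ vertices of $H$ have a different degree in $H$.}

Put $h=100a\Delta$. Set aside $h$ vertices of largest degree in $H$, and let $\delta$ be the least of their degrees. Among the other vertices take a maximal family of disjoint pairs with nonzero gaps. The unpaired ones among them have a common degree, so more than $300a\Delta-h=2h$ vertices are paired. Thus $H$ has $h$ disjoint pairs with gaps in $[1,\delta]$, and $1\le\delta\le\Delta$.

Next we look for a set $X$ with $|X|\le8a$ such that $H-X$ has $2\delta$ disjoint unit pairs. If $\delta\ge4a$, we obtain it by applying Lemma~\ref{lem:step} at most eight times. The hypothesis persists, because each deletion lowers the number of vertices of degree at least $\delta$ by at most $2\Delta$, and $h-14\Delta\ge72a\Delta$. If $\delta<4a$, apply Lemma~\ref{lem:unit} with $q=8a$. Alternative (a) gives $X$, while alternative (b) gives~\eqref{eq:thin} directly by Lemma~\ref{lem:fewdegrees}.

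The vertices of $X$ touch at most $8a(\Delta+1)\le16a\Delta$ of our $h$ pairs. So at least $5\Delta$ of these pairs keep their gaps in $H-X$; in particular, $H-X$ has at least $10\Delta$ vertices. Lemma~\ref{lem:finish} gives $\df(H-X)\le1$, and so $\df(G)\le|Z|+8a+1$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:construction}}\label{sec:construction}

As in the example of Caro and Yuster~\cite{CY}, we use classes of clones whose sizes are odd and grow rapidly. In their example each class costs one vertex. Here each class imposes a linear equation, and Lemma~\ref{lem:coins} lets us add many single vertices that these equations exclude from every pair of twins.

Let $p\ge1$ and $m=2p$. Let $\Lambda\ge8m^{m+3}$ be an odd integer, and let $n\ge\Lambda^{2\varphi^{m+1}}$. Define odd integers
$$n_{m+2}=n_{m+1}=\Lambda,\qquad n_j=\Lambda\,n_{j+1}n_{j+2}\quad(1\le j\le m).$$
The numbers $\log_\Lambda(\Lambda n_j)$ satisfy the Fibonacci recurrence, so $\Lambda n_1\le\Lambda^{2\varphi^{m+1}}\le n$.

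The graph $G$ has classes $C_1,\dots,C_m$ and a further vertex set $W$. For $R\in[p]$, we call $C_{2R-1}$ the \emph{left class} and $C_{2R}$ the \emph{right class} of $R$. The edges are as follows.
\begin{itemize}
\item The left class of $R$ is completely joined to the right class of $S$ whenever $b_R(S)=1$.
\item For every $R\in[p]$ and $1\le h<|R|$, the set $W$ contains a left vertex and a right vertex. The left one is joined to all of the right class of $S$ whenever $b_{R,h}(S)=1$. The right one is joined to all of the left class of $S$ under the same condition.
\end{itemize}
Every edge joins the left side to the right side, so $G$ is bipartite. Put
$$\omega=|W|+m=2\sum_{R\in[p]}|R|.$$
Then $\omega\le m^2\le\Lambda/2$. For $2^i\le p$, the digit in position $i$ equals one in $p/2+O(2^i)$ of the integers in $[p]$, so $\omega=p\lg p+O(p)$. Let $|C_j|=n_j$ for $j\ge2$, and choose $|C_1|$ so that $G$ has $n$ vertices. Since $n\ge\Lambda n_1\ge(m+1)n_1$, we have $|C_1|\ge n_1$.

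\begin{lemma}\label{lem:omit}
Any two disjoint sets $A,B\subseteq V(G)$ with $|A|=|B|$ and $\disc(A,B)\le\Lambda$ leave out at least $\omega-1$ vertices.
\end{lemma}

\begin{proof}
For $0\le l\le m-1$, let $P_l$ be the following $0/1$ matrix of order $l+1$, with columns indexed by $C_1,\dots,C_{l+1}$. Its first row consists of ones, and its other rows record which of these classes are joined to $C_1,\dots,C_l$, respectively.

This matrix is nonsingular. To see this, let $P_l\xi=0$. The part of $\xi$ on right classes is a vector on $[\lceil l/2\rceil]$ orthogonal to $b_1,\dots,b_{\lceil l/2\rceil}$, so it vanishes by Lemma~\ref{lem:coins}(b). The part on left classes is then a vector on $[\lfloor l/2\rfloor+1]$ orthogonal to $b_1,\dots,b_{\lfloor l/2\rfloor}$ and to the all-one function, so it vanishes too. By Cramer's rule the entries of $P_l^{-1}$ have absolute value at most $(m-1)!$. Hence, for all $\xi$,
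\begin{equation}\label{eq:inverse}
\|\xi\|_1\le m^{m+1}\|P_l\xi\|_\infty.
\end{equation}

Suppose that $A$ and $B$ leave out fewer than $\omega-1$ vertices. Then $A\cup B$ contains at least $n_j/2$ vertices of each $C_j$. With $\sigma$ as in~\eqref{eq:basic}, put $x_j=\sigma(C_j)$, and let $y_j$ be the common value of $\sigma(N(v))$ for $v\in C_j$. We claim that all $y_j$ are zero.

If not, let $j$ be least with $y_j\ne0$. Put $l=\min\{j,m-1\}$ and $\xi=(x_1,\dots,x_{l+1})$. At most $mn_{j+2}$ vertices lie outside $C_1\cup\dots\cup C_{l+1}$. So each entry of $P_l\xi$ differs by at most $mn_{j+2}$ from the corresponding entry of $(\sigma(V(G)),y_1,\dots,y_l)$. We have $\sigma(V(G))=0$ and $|y_j|\ge1$, so
$$\|P_l\xi\|_\infty\le|y_j|+mn_{j+2}\le2m|y_j|n_{j+2}.$$
Every neighborhood is a union of classes and vertices of $W$. By~\eqref{eq:inverse}, every vertex $v$ therefore satisfies
$$|\sigma(N(v))|\le\|\xi\|_1+mn_{j+2}\le3m^{m+2}|y_j|n_{j+2}.$$
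In~\eqref{eq:basic}, the classes $C_1,\dots,C_{j-1}$ contribute nothing, and $C_j$ contributes at least $n_j|y_j|/2$ in absolute value. There are at most $mn_{j+1}$ other vertices. It follows that
$$2\disc(A,B)\ge|y_j|\,n_{j+1}n_{j+2}\Bigl(\frac{\Lambda}{2}-3m^{m+3}\Bigr)\ge\Lambda^2>2\Lambda.$$
This contradiction proves the claim.

The equations $y_2=y_4=\dots=y_m=0$ form a relation as in Lemma~\ref{lem:coins}(a). Its coefficients are the values of $\sigma$ on the left classes and on the left vertices of $W$, so all these values vanish. The equations with odd index give the same conclusion on the right side. Hence $A\cup B$ avoids $W$. Also, each of the odd sets $C_2,\dots,C_m$ meets $A$ and $B$ equally, and so contains a vertex outside both. Thus at least $|W|+m-1=\omega-1$ vertices are left out, contrary to our assumption.
\end{proof}

Now let $n$ be large and $L=\lg\lg n$. Let $\Lambda$ be the least odd integer that is at least $2^{L^2}$, and let $m=2p$ be the largest even integer with $\Lambda^{2\varphi^{m+1}}\le n$. Then $m=L/\lg\varphi-O(\lg L)$, so $8m^{m+3}=2^{O(L\lg L)}\le\Lambda$ and the construction applies. The number of vertices left out is at least
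$$\omega-1=p\lg p+O(p)\ge\frac{L\lg L}{2\lg\varphi}-O(L).$$
The bound on $t(n)$ follows because $1/(4\lg\varphi)>0.36$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

For the lower bound, take the graph of Section~\ref{sec:construction} with $p=\lfloor r/4\rfloor$ and any admissible $\Lambda$ and $n$. The rows of its adjacency matrix indexed by vertices of the classes span a space of dimension at most $m$. The rows indexed by $W$ lie in the span of the $m$ indicator vectors of the classes. So the rank is at most $2m\le r$, and Lemma~\ref{lem:omit} gives defect at least $(1/4-o(1))r\lg r$.

For the upper bound, choose a set $Z$ of at most $r$ vertices whose rows span the row space. Let $w$ be the least positive integer with $2^w>(w+1)^{r+1}$, so that $w=(1+o(1))r\lg r$. Among any $w$ vertices there are two distinct subsets of equal size that contain equally many neighbors of each $z\in Z$. Removing their intersection makes them disjoint, and they remain nonempty. Add one of them to $A$ and the other to $B$, and repeat while at least $w$ vertices are unused. At the end $|A|=|B|$ and $\sigma(N(z))=0$ for all $z\in Z$. By linearity, $\sigma(N(v))=0$ for every vertex $v$. By~\eqref{eq:basic}, $A$ and $B$ are twins, and they leave out fewer than $w$ vertices. \hfill$\Box$

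\end{document}
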